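\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\tvt}{\tilde\vartheta}
\newcommand{\vu}{\mathbf u}
\newcommand{\vn}{\mathbf n}
\newcommand{\ve}{\mathbf e}
\newcommand{\vV}{\mathbf V}
\newcommand{\vph}{\boldsymbol\varphi}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\tS}{\mathbb S}
\newcommand{\tD}{\mathbb D}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
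\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fs}{\mathfrak s}

\title{Motion and final state of an adiabatic piston\\ between two viscous heat conducting gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a free, thermally insulating piston which separates two gases in a three-dimensional cylinder. Each gas obeys the Navier--Stokes--Fourier system with full slip on the walls. For arbitrary data of finite energy and entropy we construct a global variational solution in which each gas satisfies its own energy balance. We show that every such solution converges exponentially to a state with equal pressures. These states form a continuum, and thermostatics does not say which one is attained. We identify it by an explicit ordinary differential equation, with an error $O(M^{-1/2})$ in the mass $M$ of the piston. If the cross-section is rotationally symmetric, the last two results assume that the gases have no angular momentum about the axis.
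\end{abstract}

\section{Introduction}

Two gases fill an insulated cylinder and are separated by an insulating piston. The piston is released. Where does it stop? This is the adiabatic piston problem, see Callen \cite{Ca} and Lieb \cite{Lieb}. At the end the pressures must agree, the energy must be unchanged, and neither gas may have lost entropy. These conditions leave a whole arc of possible final states, so the answer has to come from the dynamics. We give it for a heavy piston, when the gases are described by the three-dimensional equations of continuum mechanics.

The cylinder is $(0,1)\times\Sigma$, where $\Sigma\subset\mathbb R^2$ is a smooth bounded domain of unit area. The piston has mass $M$ and position $q(t)\in(0,1)$. After a reflection of the second chamber, the gas number $i=1,2$ occupies
\[
\Omega(\ell_i(t)),\qquad \Omega(\ell)=(0,\ell)\times\Sigma,\qquad \ell_1=q,\quad \ell_2=1-q .
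\]
We write $x=(x_1,x')$ and omit the index $i$ when only one gas is concerned. Its density $\vr$, velocity $\vu$ and temperature $\vt$ satisfy
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p=\Div\tS,\label{i2}\\
\partial_t(\vr s)+\Div(\vr s\vu)-\Div\frac{\kappa\nabla\vt}{\vt}=\sigma:=\frac1\vt\Big(\tS:\nabla\vu+\frac{\kappa|\nabla\vt|^2}{\vt}\Big).\label{i3}
\end{gather}
The pressure $p$, the specific entropy $s$, the specific internal energy $e$, the viscous stress $\tS$ and the conductivity $\kappa$ are specified in Section~\ref{hyp}. On the walls and on the piston we impose
\begin{equation}\label{i4}
(\vu-\vV)\cdot\vn=0,\quad [\tS\vn]\times\vn=0,\quad \nabla\vt\cdot\vn=0,\qquad\text{where }\ \vV=\dot\ell\,\frac{x_1}{\ell}\,\ve_1 .
\end{equation}
Let $J(t)=\int_0^t\int_\Sigma(p-\tS_{11})|_{x_1=\ell}$ be the impulse which the gas has given to the piston. Newton's law and the first law of thermodynamics for each gas read
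\begin{equation}\label{i5}
M\ddot q=\dot J_1-\dot J_2,\qquad \dot E_i=-\dot\ell_i\dot J_i,\qquad\text{where }\ E=\int_{\Omega(\ell)}\Big(\frac12\vr|\vu|^2+\vr e\Big)\dd x .
\end{equation}

Gruber \cite{Gr} proposed to settle the problem by the phenomenological equations
\begin{equation}\label{gruber}
M\ddot q=\bar p_1-\bar p_2-(\lambda_1+\lambda_2)\dot q,\qquad \Theta_i\dot S_i=\lambda_i\dot q^2 ,
\end{equation}
in which each gas has a pressure $\bar p_i$, a temperature $\Theta_i$, an entropy $S_i$ and a friction coefficient $\lambda_i$. Malek Mansour, Garcia and Baras \cite{MGB} formally derived a closed equation for a heavy piston from hydrodynamics and compared it with simulations. Particle models are studied by Chernov, Lebowitz and Sinai \cite{CLS}, Gruber, Pache and Lesne \cite{GPL} and Wright \cite{Wr}. A piston problem for the Boltzmann equation near equilibrium is solved by Chang, Duan and Liu \cite{CDL}.

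For a viscous heat conducting gas, the rigorous results on the piston that we know are one-dimensional, see Shelukhin \cite{Sh} and Feireisl, M\'acha, Ne\v casov\'a and Tucsnak \cite{FMNT}. The latter paper is the closest to ours. It proves global existence of strong solutions and convergence to some equilibrium. In three dimensions, variational solutions in a fixed domain were constructed by Feireisl and Novotn\'y \cite{FN}. Kreml, M\'acha, Ne\v casov\'a and Wr\'oblewska-Kami\'nska \cite{KMNW}, with the piston as a motivation, treated domains whose motion is smooth and prescribed. The interaction of a single heat conducting fluid with an elastic structure is studied in \cite{BS,MMNRT}.

We treat the coupled problem \eqref{i1}--\eqref{i5} without symmetry or smallness of the data. We prove global existence (Theorem~\ref{T1}) and exponential stabilization (Theorem~\ref{T2}). We then justify \eqref{gruber} on an infinite time interval, with $\lambda_i=(\frac43\mu_i+\eta_i)/\ell_i$ given by the shear and bulk viscosities, and compute the final state (Theorem~\ref{T3}). To our knowledge this is the first rigorous determination of the final state from the Navier--Stokes--Fourier system. It holds for all variational solutions, although they are not known to be unique.

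The proof has the following steps.
\begin{enumerate}
\item For a variational solution the force $\dot J_i$ is only a distribution, and $\dot q$ is no more regular than $J_1-J_2$. Thus the work in \eqref{i5} has no evident meaning. We use the fact that pressure and inertia can only push the piston, while only the viscous stress can pull it. This gives a one-sided estimate for $J_i$, and from it finite $\frac95$-variation. Since $\frac95<2$, the work is an integral in the sense of Young \cite{Young}.
\item We construct solutions by moving the piston with a piecewise constant velocity and applying \cite{KMNW} on each step. Such a scheme creates energy proportional to the quadratic variation of the impulse, which is negligible by the first step. Energy lost during a step is returned to the same gas as heat. A similar restarting device is used for the Euler system in \cite{FLY}.
\item We compare each gas with the equilibrium of the same mass, volume and total entropy. Pressure estimates bound the time integral of the difference by the entropy production. The use of the Bogovskii operator for such damping in a fixed domain goes back to \cite{FZZ,PS,FLS}. A virial identity for the piston then gives exponential decay.
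\item The force on the piston agrees with \eqref{gruber} up to a remainder integrable over $(0,\infty)$, and the entropy production is at least that in \eqref{gruber}, up to a small error. After an initial layer, conservation of energy leaves no room for more. We finish by classical one-frequency averaging (see \cite{SVM}), carried out up to $t=\infty$.
\end{enumerate}

Section~\ref{prel} contains the hypotheses and the main results. Section~\ref{bounds} collects estimates for a single gas. Existence is proved in Section~\ref{appr}, and the limits $t\to\infty$ and $M\to\infty$ are performed in Section~\ref{limits}.

\section{Preliminaries}\label{prel}

\subsection{Hypotheses}\label{hyp}

We use the constitutive laws of \cite{FN} for a monatomic gas with radiation. They are covered by \cite{KMNW} and may differ between the two gases. The stress is
\[
\tS=\mu(\vt)\,\tD\vu+\eta(\vt)\Div\vu\,\mathbb I,\qquad \tD\vu=\nabla\vu+\nabla^t\vu-\tfrac23\Div\vu\,\mathbb I .
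\]
The functions $\mu,\eta,\kappa$ and $P$ below belong to $C^1[0,\infty)\cap C^\infty(0,\infty)$, and for some $c,C>0$
\begin{equation}\label{h1}
c(1+\vt)\le\mu\le C(1+\vt),\quad|\mu'|\le C,\quad 0\le\eta\le C(1+\vt),\quad c(1+\vt^3)\le\kappa\le C(1+\vt^3).
\end{equation}
With $Z=\vr\vt^{-3/2}$ and $a>0$ we set
\[
p=\vt^{5/2}P(Z)+\frac a3\vt^4,\qquad \vr e=\frac32\vt^{5/2}P(Z)+a\vt^4,\qquad s=\fs(Z)+\frac{4a}3\frac{\vt^3}{\vr},
\]
where $\fs'(Z)=-\frac32Z^{-2}(\frac53P-ZP')$, so that Gibbs' relation holds. We assume
\[
P(0)=0,\quad P'>0\ \text{on }[0,\infty),\quad 0<\tfrac53P-ZP'\le CZ\ \text{for }Z>0,\quad \lim_{Z\to\infty}Z^{-5/3}P(Z)>0 .
\]
An example is $p=\vr\vt+a_0\vr^{5/3}+\frac a3\vt^4$ with arbitrarily small $a_0,a>0$. It follows that $p$ and $\vr e$ are comparable to $\vr\vt+\vr^{5/3}+\vt^4$, and that
\begin{equation}\label{h2}
\partial_\vr p\ge c(\vt+\vr^{2/3}),\qquad 0<\partial_\vt p\le C(\vr+\vt^3),\qquad 0<-\fs'(Z)\le C/Z .
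\end{equation}

The data are $q(0)=q_0\in(0,1)$, $\dot q(0)=v_0$, and for each gas measurable functions $\vr_0\ge0$, $\vu_0$, $\vt_0>0$ of positive mass $m$ and finite energy $E^0$, with $\vr_0s(\vr_0,\vt_0)\in L^1$. We put
\[
S^0=\int\vr_0s(\vr_0,\vt_0)\dd x,\qquad \cE_0=\tfrac12Mv_0^2+E_1^0+E_2^0 .
\]
For the long time behaviour we have to exclude permanent rotation:
\begin{equation}\label{rot}
\text{if $\Sigma$ is a disc or an annulus, both gases initially have zero angular momentum about its axis.}
\end{equation}

We also need the equilibrium quantities. For $\ell>0$ and $S>m\fs(\infty)\in[-\infty,\infty)$ there is a unique $\Theta=\Theta(\ell,S)>0$ with $m\,s(m/\ell,\Theta)=S$. Note that $S^0>m\fs(\infty)$. We define functions of $(\ell,S)$ by
\[
U=m\,e(m/\ell,\Theta),\qquad \bar p=p(m/\ell,\Theta),\qquad \lambda=\frac{\frac43\mu(\Theta)+\eta(\Theta)}{\ell}.
\]
Then $\mathrm dU=\Theta\dd S-\bar p\dd\ell$, and $U$ has a positive definite Hessian because $\partial_\vr p>0$ and $\partial_\vt e>0$. For $\bS=(S_1,S_2)$ let
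\[
\Phi(q,\bS)=U_1(q,S_1)+U_2(1-q,S_2),\qquad \Psi(\bS)=\min_q\Phi(q,\bS)=\Phi(q_*(\bS),\bS).
\]
Since $U\ge cm^{5/3}\ell^{-2/3}$, the function $\Phi$ tends to infinity as $q\to0,1$. The minimizer $q_*(\bS)$ is the unique position with $\bar p_1=\bar p_2$, and it is smooth in $\bS$. The function $\Psi$ is strictly convex, and $\partial_{S_i}\Psi$ is the temperature $\Theta_i$ at $q=q_*$.

\subsection{Weak formulation, main results}

Let $\ell:[0,T]\to(0,1]$ be Lipschitz and $Q_T=\{(t,x):0<t<T,\ x\in\Omega(\ell(t))\}$. Spatial integrals, the norms $\|\cdot\|_\gamma$ of $L^\gamma$ and $\|\cdot\|_{1,\gamma}$ of $W^{1,\gamma}$, and the mean value $\langle\cdot\rangle$ refer to $\Omega(\ell(t))$.

\begin{Definition}\label{flow}
A triple $(\vr,\vu,\vt)$ is a \emph{flow} with length $\ell$ if $\vr\ge0$, $\vt>0$ a.e., $E\in L^\infty(0,T)$, $\vr\in L^\gamma(Q_T)$ for some $\gamma>\frac53$, the functions $\vu,\vt,\log\vt$ and their spatial gradients lie in $L^2(Q_T)$, $(\vu-\vV)\cdot\vn=0$ in the sense of traces, and the following relations hold for all Lipschitz test functions on $\overline{Q_T}$ vanishing near $t=T$:
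\begin{equation}\label{w1}
\int_{Q_T}b(\vr)(\partial_t\varphi+\vu\cdot\nabla\varphi)+(b(\vr)-\vr b'(\vr))\Div\vu\,\varphi=-\int b(\vr_0)\varphi(0)
\end{equation}
whenever $b\in C^1[0,\infty)$, $b(0)=0$ and $b-\vr b'$ is bounded,
\begin{align}
\int_{Q_T}\vr\vu\cdot\partial_t\vph+(\vr\vu\otimes\vu+p\mathbb I-\tS):\nabla\vph&=-\int\vr_0\vu_0\cdot\vph(0)&&\text{if }\vph\cdot\vn=0,\label{w2}\\
\int_{Q_T}\vr s(\partial_t\varphi+\vu\cdot\nabla\varphi)-\frac{\kappa\nabla\vt}{\vt}\cdot\nabla\varphi+\sigma\varphi&\le-\int\vr_0s(\vr_0,\vt_0)\varphi(0)&&\text{if }\varphi\ge0.\label{w3}
\end{align}
\end{Definition}

By \eqref{w2}, the momentum extended by zero is weakly continuous in time with values in $L^{5/4}$. Hence
\begin{equation}\label{J}
I(t)=\int\vr u_1\frac{x_1}{\ell},\qquad J(t)=I(0)-I(t)+\int_0^t\big\langle\vr u_1(u_1-V_1)+p-\tS_{11}\big\rangle\dd t'
\end{equation}
are continuous. For a smooth solution, $J$ is the impulse from the Introduction, as one sees by multiplying \eqref{i2} by $x_1\ve_1/\ell$.

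Let $[f]_\alpha=\sup(\sum_k|f(t_{k+1})-f(t_k)|^\alpha)^{1/\alpha}$, the supremum being over partitions of an interval. We recall from \cite{Young} that for $1\le\alpha<2$, continuous $g$ and finite $[f]_\alpha$, $[g]_\alpha$, the Stieltjes integral exists and
\begin{equation}\label{young}
\Big|\int f\dd g\Big|\le C_\alpha\big(\sup|f|+[f]_\alpha\big)[g]_\alpha .
\end{equation}
Integration by parts holds, so that $\int g\dd g$ is the increment of $g^2/2$.

\begin{Definition}\label{sol}
A \emph{variational solution} of \eqref{i1}--\eqref{i5} consists of $q\in C^1([0,\infty);(0,1))$ with $q(0)=q_0$ and of two triples which are flows with lengths $\ell_1,\ell_2$ on every $(0,T)$, such that
\begin{align}
M\dot q(t)&=Mv_0+J_1(t)-J_2(t)&&\text{for all }t,\label{newton}\\
E_i(t)&=E_i^0-\int_0^t\dot\ell_i\dd J_i&&\text{for a.a. }t,\quad i=1,2.\label{first}
\end{align}
\end{Definition}

The integral in \eqref{first} exists: by Proposition~\ref{var} below, $J_1$ and $J_2$ have locally finite $\frac95$-variation, and so does $\dot q$ by \eqref{newton}. We identify $E_i$ with its continuous representative. Adding the two balances gives
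\begin{equation}\label{total}
\tfrac12M\dot q^2+E_1+E_2=\cE_0 .
\end{equation}

\begin{Theorem}\label{T1}
For every $M>0$ and all data as in Section~\ref{hyp}, with or without \eqref{rot}, there is a variational solution. The piston keeps a positive distance from the ends of the cylinder, uniformly in time.
\end{Theorem}

In the next two theorems $c,C>0$ depend only on $\Sigma$, the constitutive laws, $m_i$, $S_i^0$ and $\cE_0$. They depend neither on $M$ nor on the solution.

\begin{Theorem}\label{T2}
Assume \eqref{rot}. For every variational solution there is $\bS^\infty$ with $\Psi(\bS^\infty)=\cE_0$ such that, with $q^\infty=q_*(\bS^\infty)$ and the corresponding lengths $\ell_i^\infty$ and temperatures $\Theta_i^\infty$,
\[
|q-q^\infty|+\sqrt M|\dot q|+\sum_{i=1}^2\Big(\Big\|\vr_i-\frac{m_i}{\ell_i^\infty}\Big\|_{5/3}+\|\sqrt{\vr_i}\vu_i\|_2+\|\vt_i-\Theta_i^\infty\|_4\Big)\le C\exp\Big(-\frac{ct}{1+M}\Big)
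\]
for a.a. $t>0$.
\end{Theorem}

Let $\hat S_i(t)$ be the entropy which the gas would have in equilibrium at its present volume and energy, that is, $U_i(\ell_i(t),\hat S_i(t))=E_i(t)$. The value $\hat\bS^0=\hat\bS(0)$ is determined by $q_0$, $m_i$ and $E_i^0$. Consider the system
\begin{equation}\label{av}
\frac{\mathrm d\bar S_i}{\mathrm d\tau}=\frac{\displaystyle\int\frac{\lambda_i}{\Theta_i}\,W\dd q}{\displaystyle\int W^{-1}\dd q},\qquad W=\sqrt{2\big(\cE_0-\Phi(q,\bar\bS)\big)},\qquad \bar\bS(0)=\hat\bS^0 .
\end{equation}
Here $\lambda_i,\Theta_i$ are evaluated at $(\ell_i,\bar S_i)$, the integrals are over the interval $\{q:\Phi(q,\bar\bS)<\cE_0\}$, and the right-hand side is zero if this interval is empty. Our main result is the following.

\begin{Theorem}\label{T3}
System \eqref{av} has a unique global solution. It converges to a point $\bS^*$ with $\Psi(\bS^*)=\cE_0$. If \eqref{rot} holds and $M\ge1$, then every variational solution satisfies
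\[
\sup_{t\ge0}\big|\hat\bS(t)-\bar\bS(t/M)\big|\le\frac C{\sqrt M},\qquad\text{and hence}\qquad |\bS^\infty-\bS^*|+|q^\infty-q_*(\bS^*)|\le\frac C{\sqrt M}.
\]
\end{Theorem}

\begin{Corollary}\label{cor}
The final state $\bS^*$ depends on the data only through $m_i$, $E_i^0$, $q_0$ and $Mv_0^2$. It is independent of the heat conductivities and of a common factor in the viscosities. Suppose that $\Psi(\hat\bS^0)<\cE_0$ and multiply $\mu_1,\eta_1$ by $\beta$. As $\beta$ runs through $(0,\infty)$, the point $\bS^*$ covers the whole arc
\[
\{\bS:\ \Psi(\bS)=\cE_0,\ S_1>\hat S_1^0,\ S_2>\hat S_2^0\}.
\]
The two final temperatures agree at no more than one point of this arc.
\end{Corollary}

This is, without its end points, the arc which the two laws of thermodynamics allow. So the indeterminacy of thermostatics is genuine, and the ratio of the viscosities removes it.

\section{Uniform bounds}\label{bounds}

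In this section we consider one flow with $E^0\le\bar E$ and $E\le\bar E$. Constants may depend on $m$, $S^0$ and $\bar E$, but not on $T$. We write $S=\int\vr s$ and $\cD=\int\sigma$.

\subsection{Consequences of the energy and entropy bounds}\label{basic}

The energy bound and the inequality $m^{5/3}\ell^{-2/3}\le\int\vr^{5/3}$ give
\begin{equation}\label{b1}
\|\vr\|_{5/3}+\|\sqrt\vr\vu\|_2+\|\vr\vu\|_{5/4}+\|\vt\|_4+\|p\|_1\le C,\qquad \ell\ge c .
\end{equation}
For every $L>0$ we have $\fs(Z)\le\fs(L)+CL/Z$ by \eqref{h2}, and therefore
\begin{equation}\label{b2}
S\le m\fs(L)+C\int(L\vt^{3/2}+\vt^3).
\end{equation}
By \eqref{w3}, $S$ has a nondecreasing left-continuous representative with $S(0)=S^0$, and
\begin{equation}\label{b3}
\mathrm dS\ge\cD\dd t\ \text{ as measures},\qquad S^0\le S\le C,\qquad\int_0^T\cD\dd t\le C .
\end{equation}
From \eqref{h1} we get
\begin{equation}\label{b4}
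\|\tD\vu\|_2^2+\|\nabla\log\vt\|_2^2+\|\nabla\vt\|_2^2+\|\nabla\vt^{3/2}\|_2^2\le C\cD .
\end{equation}
Choose $L$ with $m\fs(L)<S^0$. Then \eqref{b1} and \eqref{b2} show that $c\le\vt\le C$ on a set of measure at least $c$. The Korn--Poincar\'e and Poincar\'e inequalities \cite[Propositions 2.1, 2.2]{FN} now yield
\begin{equation}\label{b5}
\|\vu\|_{1,2}^2+\|\log\vt\|_{1,2}^2+\|\vt\|_{1,2}^2+\|\vt^{3/2}\|_{1,2}^2\le C(1+\cD).
\end{equation}
Finally, the boundary condition gives $\langle\Div\vu\rangle=\dot\ell/\ell$, so $|\dot\ell|\le C\|\nabla\vu\|_2$.

\subsection{Regularity of the impulse}

\begin{Proposition}\label{var}
Let $0\le t_1<t_2\le T$, $t_2-t_1\le1$, and $\Delta=\int_{t_1}^{t_2}(1+\cD)\dd t$. With $C$ depending also on an upper bound for $|\dot\ell|$,
\begin{equation}\label{v0}
|J(t_2)-J(t_1)|\le C(t_2-t_1)^{1/12},\qquad J(t_2)-J(t_1)\ge-C\Delta^{4/7}.
\end{equation}
Moreover, $[J]_{9/5}+[I]_{9/5}\le C$ on $[t_1,t_2]$.
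\end{Proposition}

\begin{proof}
For $0<d\le\min\ell$ let $L_d=\{x\in\Omega(\ell):x_1>\ell-d\}$ and $\chi_d=(1-(\ell-x_1)/d)^+$. The field $(\chi_d-x_1/\ell)\ve_1$ is tangent to the boundary. Using it in \eqref{w2} we find
\begin{equation}\label{v1}
\frac{\mathrm d}{\mathrm dt}\Big(J+\int\vr u_1\chi_d\Big)=\frac1d\int_{L_d}\Big(\vr u_1(u_1-\dot\ell)+p-\tS_{11}\Big).
\end{equation}
By \eqref{b1}, \eqref{b3} and \eqref{b5}, $|J(t_2)-J(t_1)|\le C(d^{1/5}+(t_2-t_1)^{1/2}/d)$. The choice $d=c(t_2-t_1)^{5/12}$ proves the first estimate.

\emph{The one-sided estimate.} The function $z=u_1-\dot\ell$ vanishes on the piston, so $\|z\|_{L^2(L_d)}\le d\|\nabla\vu\|_2$. By H\"older's inequality,
\begin{equation}\label{v2}
\int_{L_d}\vr|z|\le\Big(\int\vr^{5/3}\Big)^{1/2}\Big(\int\vr z^2\Big)^{1/6}\Big(\int_{L_d}z^2\Big)^{1/3}\le Cd^{2/3}(1+\cD)^{1/3}.
\end{equation}
On every cross-section, $\int_\Sigma\vt^3\dd x'\le C\int(\vt^3+\vt^{3/2}|\nabla\vt^{3/2}|)\le C(1+\cD)^{1/2}$. Therefore $\|1+\vt\|_{L^2(L_d)}\le Cd^{1/2}(1+\cD)^{1/6}$, and
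\begin{equation}\label{v3}
\frac1d\int_{L_d}|\tS|\le Cd^{-1/2}(1+\cD)^{2/3}.
\end{equation}
The other terms on the right of \eqref{v1} are bounded from below pointwise:
\begin{equation}\label{v4}
\vr u_1(u_1-\dot\ell)+p\ge p-\tfrac14\vr\dot\ell^2\ge c_1\vr^{5/3}-C .
\end{equation}

Let $0\le\psi\le1$ be a smooth function supported in a subinterval of $(t_1,t_2)$ of length $\tau$, with $|\psi'|\le C\psi^{3/5}/\tau$. Young's inequality gives
\[
|\psi'\dot\ell|\,\vr\le c_1\psi\vr^{5/3}/d+Cd^{3/2}\tau^{-5/2}.
\]
We test \eqref{v1} with $\psi$ and write $\vr u_1=\vr z+\vr\dot\ell$ on the left. The last inequality and \eqref{v2}--\eqref{v4} lead to
\[
-\int\psi'J\dd t\ge-C\Big(d^{2/3}\tau^{-1/3}\Delta^{1/3}+d^{-1/2}\tau^{1/3}\Delta^{2/3}+d^{5/2}\tau^{-3/2}+\tau\Big).
\]
Take $d=c\,\tau^{9/14}\Delta^{3/14}$. The first three terms become multiples of $\tau^{2/21}\Delta^{10/21}$, $\tau^{1/84}\Delta^{47/84}$ and $\tau^{3/28}\Delta^{15/28}$. As $\tau\le\Delta\le C$, we obtain
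\begin{equation}\label{v5}
-\int\psi'J\dd t\ge-C\tau^{1/84}\Delta^{47/84}.
\end{equation}
Let $(\phi_j)_{j\in\mathbb Z}$ be a dyadic Whitney partition of unity on $(t_1,t_2)$. The functions $\psi_j=\phi_j^3/\sum_k\phi_k^3$ have the required properties, with $\tau_j$ comparable to $2^{-|j|}(t_2-t_1)$. Since $J$ is continuous, $-\sum_{|j|\le n}\int\psi_j'J\dd t\to J(t_2)-J(t_1)$. Summing \eqref{v5} proves the second estimate in \eqref{v0}.

\emph{The variation.} Fix $0<\delta\le1$ and cut the range of $J$ on $[t_1,t_2]$ into at most $C/\delta$ cells $[k\delta,(k+1)\delta]$. Call a time interval a crossing if $J$ passes on it from one end of a cell to the other and stays in the open cell in between. Distinct crossings do not overlap. By \eqref{v0}, the integral of $1+\cD$ over a downward crossing is at least $c\delta^{7/4}$. Hence there are at most $C\delta^{-7/4}$ downward crossings. In each cell upward and downward crossings alternate, so the total number of crossings is also at most $C\delta^{-7/4}$.

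An interval on which $J$ changes by at least $2\delta$ contains a crossing. Sorting the increments of a partition by dyadic size, we get
\[
[J]_{9/5}^{9/5}\le C\sum_{j\ge0}2^{-9j/5}\,2^{7j/4}\le C .
\]
By \eqref{J}, the total variation of $I+J$ on $[t_1,t_2]$ is at most $C$. This gives the bound for $I$.
\end{proof}

\subsection{Pressure estimates}\label{press}

Let $\cB=(\cB_1,\cB')$ be the Bogovskii operator of $\Omega(1)$. For $1<\gamma<\infty$ it maps $L^\gamma$ functions of zero mean boundedly into $W_0^{1,\gamma}$, it satisfies $\Div\cB[f]=f$, and $\|\cB[\Div\mathbf F]\|_\gamma\le C\|\mathbf F\|_\gamma$ if $\mathbf F\cdot\vn=0$ in the weak sense, see \cite[Theorem 10.11]{FN}. Let $b$ be a bounded function admissible in \eqref{w1}. We regard $f=b(\vr)-\langle b(\vr)\rangle$ as a function of $y=(x_1/\ell,x')\in\Omega(1)$ and set
\[
\vph(t,x)=\big(\ell\,\cB_1[f],\cB'[f]\big)(t,y),\qquad\text{so that}\quad\Div\vph=f,\quad\|\vph\|_{1,\gamma}\le C\|f\|_\gamma .
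\]
In the variables $(t,y)$, equation \eqref{w1} and the boundary condition give
\[
\partial_tf+\Div_y(f\mathbf w)=g-\langle g\rangle,\qquad \mathbf w=\Big(\frac{u_1-V_1}{\ell},u_2,u_3\Big),\quad g=(f-\vr b')\Div\vu-\frac{\dot\ell}{\ell}f,
\]
with zero flux through the boundary. For $\gamma=5,6$ the Sobolev embedding therefore yields
\begin{equation}\label{p1}
\|\partial_t\vph\|_\gamma\le C\big\|f(|\vu|+|\dot\ell|)\big\|_\gamma+C\big\|(f-\vr b')\Div\vu\big\|_{3\gamma/(3+\gamma)} .
\end{equation}
By \eqref{b1} and \eqref{b5} we have $\vt\in L^{17/3}(Q_T)$, so $p\in L^\gamma(Q_T)$ for some $\gamma>1$. Thus $\vph$ is admissible in \eqref{w2} by density, and
\begin{equation}\label{p2}
\int_{t_1}^{t_2}\!\!\int pf=\Big[\int\vr\vu\cdot\vph\Big]_{t_1}^{t_2}-\int_{t_1}^{t_2}\!\!\int\Big(\vr\vu\cdot\partial_t\vph+(\vr\vu\otimes\vu-\tS):\nabla\vph\Big).
\end{equation}

First take $b=(1+n\vr/(n+\vr))^{1/18}-1$. Then $f$, $\vr b'$ and $\nabla\vph$ are bounded in $L^{30}$ uniformly in $t$ and $n$, and $\|\partial_t\vph\|_5\le C\|\vu\|_{1,2}$. We also have
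\begin{equation}\label{p3}
\|\vr\vu\otimes\vu\|_{15/14}\le C\|\vu\|_6^2,\qquad\|\tS\|_{4/3}\le C\|\nabla\vu\|_2 .
\end{equation}
Letting $n\to\infty$ in \eqref{p2} we obtain, up to the boundary,
\begin{equation}\label{p4}
\int_{Q_T}p\,\vr^{1/18}\le C(1+T).
\end{equation}

\subsection{Distance from equilibrium}

Here we assume \eqref{rot}. Let $r=m/\ell$, and let $\Theta,\bar p,\lambda$ be evaluated at $(\ell(t),S(t))$. By \eqref{b1} and \eqref{b3}, these quantities stay in a compact subset of $(0,\infty)$. With $\omega(z)=\min\{z^2,|z|^{5/3}\}$ we define
\[
\cR=E-U(\ell,S),\qquad\cN=\int\omega(\vr-r),\qquad\cA=\cD+\cN .
\]
We use that $\|g\|_{5/3}^2\le C\int\omega(g)$ on bounded subsets of $L^{5/3}$.

\begin{Lemma}\label{L1}
For a.a. $t$,
\begin{gather}
\|\vu\|_{1,2}^2+\dot\ell^2\le C\cD,\qquad\|\vt-\Theta\|_6^2\le C\cA,\label{e1}\\
c\big(\|\sqrt\vr\vu\|_2^2+\cN+\|\vt-\Theta\|_4^4\big)\le\cR\le C\cA,\qquad|\langle p\rangle-\bar p|\le C\cA.\label{e2}
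\end{gather}
\end{Lemma}

\begin{proof}
The boundary condition gives $\langle\partial_1u_1\rangle=\dot\ell/\ell$, hence
\begin{equation}\label{mean}
\langle\Div\vu\rangle=\big\langle\tfrac34(\tD\vu)_{11}\big\rangle=\dot\ell/\ell .
\end{equation}
In particular $\dot\ell^2\le C\cD$. Suppose that $\|\vu\|_{1,2}\le C\|\tD\vu\|_2$ fails. Korn's inequality and compactness then produce a nonzero field $\mathbf k$, tangent to the boundary of some $\Omega(\ell)$, with $\tD\mathbf k=0$. Such a field has the form
\[
\mathbf k=\mathbf a+\mathbb Ax+\alpha x+2(\mathbf b\cdot x)x-|x|^2\mathbf b,\qquad\mathbb A^t=-\mathbb A .
\]
From $k_1=0$ at $x_1=0$ we get $a_1=b_1=\mathbb A_{1j}=0$. From $k_1=0$ at $x_1=\ell$ we then get $\alpha=0$ and $\mathbf b=0$. So $\mathbf k$ is a rigid motion of the plane tangent to $\partial\Sigma$. It follows that $\Sigma$ is a disc or an annulus and $\mathbf k$ is a rotation about the axis. In that case $\int\vr\vu\cdot\mathbf k=0$ by \eqref{w2} and \eqref{rot}. In the limit this gives $\int\vr|\mathbf k|^2=0$ for some $\vr\in L^{5/3}$, $\vr\ge0$, of mass $m$, which is impossible. This proves the first estimate.

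Let $\tvt(t)\le C$ be a median of $\vt(t,\cdot)$. By \eqref{b4} and the Sobolev--Poincar\'e inequality,
\begin{equation}\label{e3}
\|\log(\vt/\tvt)\|_6+\|\vt-\tvt\|_6+\|\vt^{3/2}-\tvt^{3/2}\|_6\le C\cD^{1/2}.
\end{equation}
By \eqref{h2}, $\fs$ is a Lipschitz function of $\log Z$. Since $m\,s(r,\Theta)=\int\vr s$,
\[
m|s(r,\Theta)-s(r,\tvt)|\le C\int\Big(\vr|\log(\vr/r)|+\vr|\log(\vt/\tvt)|+|\vt^3-\tvt^3|\Big)\le C\cA^{1/2}.
\]
The left-hand side is at least $c|\Theta^3-\tvt^3|\ge c|\Theta-\tvt|$. This completes the proof of \eqref{e1}. It also shows that $\|\log(\vt/\Theta)\|_6^2\le C\cA$ when $\cA$ is below a small constant.

The Helmholtz function $H=\vr e-\Theta\vr s$ satisfies $\partial_\vt H=(\vt-\Theta)\vr\,\partial_\vt s$ with $\vr\,\partial_\vt s\ge4a\vt^2$, and $\partial_\vr^2H(\vr,\Theta)=\partial_\vr p(\vr,\Theta)/\vr$. Together with \eqref{h2} and
\[
\cR=\int\Big(\frac12\vr|\vu|^2+H(\vr,\vt)-H(r,\Theta)-\partial_\vr H(r,\Theta)(\vr-r)\Big)
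\]
this gives the lower bound in \eqref{e2}.

In the upper bounds we may assume that $\cA$ is small, because $\cR$ and $\langle p\rangle$ are bounded. The kinetic energy is at most $C\|\vu\|_6^2\le C\cD$. Let $g$ be $p$ or $\vr e$. Near $(r,\Theta)$ it is a smooth function of $(\vr,\vr s)$. Subtracting its linearization we get
\[
g(\vr,\vt)-g(r,\Theta)=\alpha_1(\vr-r)+\alpha_2\big(\vr s-r\,s(r,\Theta)\big)+g_2
\]
with $\alpha_1,\alpha_2$ independent of $x$. The two linear terms have zero integral. Near $(r,\Theta)$ the remainder $g_2$ is quadratic, and elsewhere $|g_2|\le C(1+\vr^{5/3}+\vt^4+|\log\vt|^4)$. Hence
\[
\int|g_2|\le C\int\Big(\omega(\vr-r)+|\vt-\Theta|^2+|\vt-\Theta|^4+|\log(\vt/\Theta)|^4\Big)\le C\cA .\qedhere
\]
\end{proof}

\begin{Lemma}\label{L2}
For a.a. $t_1<t_2$,
\[
\int_{t_1}^{t_2}\cA\dd t\le C\Big(\int_{t_1}^{t_2}\cD\dd t+\cR(t_1)+\cR(t_2)\Big).
\]
\end{Lemma}

\begin{proof}
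We use \eqref{p2} with $b=\vr/(1+\vr)$. Then $|f|\le1$ and $\|f\|_2^2\le\cN$. By \eqref{e2}, the boundary terms are at most $C\|\sqrt\vr\vu\|_2\|\vph\|_6\le C\cR$. By \eqref{p1} and \eqref{e1}, $\|\vr\vu\|_{6/5}\|\partial_t\vph\|_6\le C\cD$. By \eqref{p3}, the convective term is at most $C\cD$. By \eqref{e3},
\[
\int|\tS||\nabla\vph|\le C\|\nabla\vu\|_2\big(\|f\|_2+\|\vt-\tvt\|_6\|f\|_3\big)\le C(\cD\cA)^{1/2}.
\]
From \eqref{h2} we get $|p(\vr,\vt)-p(\vr,\tvt)|\le C(1+|\vr-r|+|\vt-\tvt|^3)|\vt-\tvt|$. As $\|\vt-\tvt\|_4\le C$, it follows that $\int|p(\vr,\vt)-p(\vr,\tvt)||f|\le C(\cD\cA)^{1/2}$.

It remains to show that $\int p(\vr,\tvt)f\ge c\cN$. For small $c$, both $b$ and $p(\vr,\tvt)-c\vr^{5/3}$ are nondecreasing in $\vr$, so their covariance is nonnegative. With $r_*=\langle\vr^{5/3}\rangle^{3/5}\in[r,C]$ we obtain
\[
\int p(\vr,\tvt)f\ge c\int\vr^{5/3}f=c\int(\vr^{5/3}-r_*^{5/3})\big(b(\vr)-b(r_*)\big)\ge c\int\omega(\vr-r_*).
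\]
The last integral controls $\|\vr-r_*\|_{5/3}^2$, hence $|r-r_*|^2$, and hence $\cN$. Young's inequality finishes the proof.
\end{proof}

The next lemma produces the friction coefficient in both equations of \eqref{gruber}.

\begin{Lemma}\label{L3}
For a.a. $t$,
\[
\Big|\frac{\mathrm d}{\mathrm dt}(J+I)-\bar p+\lambda\dot\ell\Big|\le C\min\{\cA,\cA^{1/2}\},\qquad \cD\ge\frac{\lambda}{\Theta}\dot\ell^2-C|\dot\ell|\cA .
\]
\end{Lemma}

\begin{proof}
If the viscosities are evaluated at $\Theta$, the mean of $\tS_{11}$ is exactly $\lambda\dot\ell$, by \eqref{mean}. The error made in doing so is at most $C\|\vt-\Theta\|_2\|\nabla\vu\|_2\le C\min\{1,\cA^{1/2}\}\cA^{1/2}$. The other terms in \eqref{J} are estimated by \eqref{b1} and Lemma~\ref{L1}.

Let $\xi_1=\frac34(\tD\vu)_{11}$, $\xi_2=\Div\vu$, $k_1=\frac43\mu/\vt$ and $k_2=\eta/\vt$. Since $\tD\vu$ is traceless, $|\tD\vu|^2\ge\frac32(\tD\vu)_{11}^2$. Hence $\sigma\ge k_1(\vt)\xi_1^2+k_2(\vt)\xi_2^2$. The functions $\tilde k_j=\min\{k_j(\vt),k_j(\Theta)\}$ satisfy $|\tilde k_j-k_j(\Theta)|\le C|\vt-\Theta|$. By \eqref{mean} and \eqref{e1},
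\[
\int k_j(\vt)\xi_j^2\ge\int\tilde k_j\Big(2\xi_j\frac{\dot\ell}{\ell}-\frac{\dot\ell^2}{\ell^2}\Big)\ge k_j(\Theta)\frac{\dot\ell^2}{\ell}-C|\dot\ell|\cA .
\]
We sum over $j=1,2$.
\end{proof}

\section{Approximate problem}\label{appr}

\subsection{Compactness of flows}

The existence theorem of \cite{KMNW} needs a smooth boundary. We obtain smooth domains $\Omega_n(1)\subset\Omega(1)$ by rounding the edges within distance $1/n$. In the coordinates $(y_1,\operatorname{dist}(y',\partial\Sigma))$, the corner is replaced by a fixed smooth convex profile scaled by $1/n$. Let $\Omega_n(\ell)=\{(\ell y_1,y'):y\in\Omega_n(1)\}$. Definition~\ref{flow} and formula \eqref{J} make sense in these domains, with the same $\vV$.

The domains are uniformly Lipschitz. Hence the constants in the Sobolev, Poincar\'e and Korn inequalities, and the norms of the Bogovskii and extension operators, are bounded independently of $n$. Sections~\ref{basic} and \ref{press} use nothing else about the shape, so they hold uniformly for large $n$.

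\begin{Lemma}\label{comp}
Let $\ell_n(0)=\ell(0)$ and $\dot\ell_n\to\dot\ell$ in $L^\infty(0,T)$. Consider flows with lengths $\ell_n$ and uniformly bounded energies $E_n$, either all in the cylinder with fixed data, or in $\Omega_n(\ell_n)$ with the restrictions of fixed data. Then there is a flow in the cylinder with length $\ell$ and these data such that, along a subsequence, $J_n\to J$ pointwise and boundedly, and $E_n\to E$ weakly-$*$ in $L^\infty(0,T)$.
\end{Lemma}

\begin{proof}
This is the weak stability argument of \cite[Section 3.7]{FN}. We quote its interior part and check what involves the boundary. Extend $\vr_n$ by zero, and $\vu_n,\vt_n$ by Sobolev extension. By Section~\ref{basic} and the equations, we may assume that $\vr_n\to\vr$ in $C_{\rm weak}([0,T];L^{5/3})$, that $\vu_n,\vt_n$ converge weakly in $L^2(0,T;W^{1,2})$, that $\vr_n\vu_n\to\vr\vu$ in $C_{\rm weak}([0,T];L^{5/4})$, and that $\vr_n\vu_n\otimes\vu_n\to\vr\vu\otimes\vu$ weakly in $L^2(0,T;L^{30/29})$.

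Every space-time cylinder compactly contained in $Q_T$ lies in the $n$-th domain for large $n$, and the entropy productions are bounded as measures. Let $T_k$ be smooth concave truncations at height $k$, and let bars denote weak limits. The local arguments of \cite[Sections 3.7.3, 3.7.4]{FN} give, a.e. in $Q_T$, the convergence $\vt_n\to\vt$ and the identity
\[
\big(\tfrac43\mu(\vt)+\eta(\vt)\big)\big(\overline{T_k(\vr)\Div\vu}-\overline{T_k(\vr)}\Div\vu\big)=\overline{p\,T_k(\vr)}-\overline{p(\vr,\vt)}\;\overline{T_k(\vr)}\ge0 .
\]
By \cite[Section 3.7.5]{FN}, this pointwise identity and our bounds imply that $\limsup_n\|T_k(\vr_n)-T_k(\vr)\|_{L^\gamma}$ is bounded uniformly in $k$ for some $\gamma>2$. By \eqref{w1}, the extended functions are renormalized solutions in $(0,T)\times\mathbb R^3$. By \cite[Lemma 3.8]{FN}, so is their limit. With $L_k(\vr)=\vr\int_1^\vr T_k(z)z^{-2}\dd z$ it follows that
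\[
\int\big(\overline{L_k(\vr)}-L_k(\vr)\big)(t)\le\int_{Q_t}\big(T_k(\vr)-\overline{T_k(\vr)}\big)\Div\vu\to0\quad\text{as }k\to\infty .
\]
Hence $\overline{\vr\log\vr}=\vr\log\vr$, and we may assume that $\vr_n\to\vr$ a.e.

By Section~\ref{basic} and \eqref{p4}, the energy density and all integrands in \eqref{w1}--\eqref{J} except $\sigma$ are equi-integrable up to the boundary. Written in the variables $(t,y)$, they converge weakly in $L^1$ to the expected limits. The term with $\sigma$ is weakly lower semicontinuous. The trace condition passes to the limit away from the edges.

In the variables $(t,y)$, a test function for the limit is also one for the $n$-th flow. The only exception is \eqref{w2} in the rounded domains. There we replace $\vph$ by $\vph-\zeta_n(\varphi_1\ve_1+(\vph\cdot\mathbf N)\mathbf N)$. Here $\mathbf N=\nabla\operatorname{dist}(y',\partial\Sigma)$, and the cut-off $\zeta_n$ equals $1$ within distance $1/n$ of the edges and $0$ beyond distance $2/n$. The new field is tangent to the rounded boundary. Since $\varphi_1$ and $\vph\cdot\mathbf N$ vanish on the edges, it is uniformly Lipschitz. It differs from $\vph$ on a set whose measure tends to zero, so the difference disappears in the limit.
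\end{proof}

\subsection{Piston with a constant velocity}

\begin{Lemma}\label{step}
For $m,\Lambda>0$ there are $h_0,C>0$ with the following property. Let $h\le h_0$, let $\ell:[0,h]\to[1/\Lambda,1]$ be affine, and let data of mass $m$ satisfy $E^0,\,-S^0,\,|\dot\ell|\le\Lambda$. Then there is a flow in the cylinder on $(0,h)$ such that
\begin{equation}\label{s1}
E(t)\le E^0-\dot\ell J(t)\le C\quad\text{for a.a. }t .
\end{equation}
\end{Lemma}

\begin{proof}
We use \cite[Theorem 2.1 and Remark 5.1]{KMNW}. In a smooth bounded domain transported by a smooth field $\vV$, and for data as in Section~\ref{hyp}, that result provides a triple with the properties in Definition~\ref{flow} such that for a.a. $t$
\[
E(t)\le E^0+\Big[\int\vr\vu\cdot\vV\Big]_0^t-\int_{Q_t}\Big(\vr\vu\cdot\partial_t\vV+(\vr\vu\otimes\vu+p\mathbb I-\tS):\nabla\vV\Big).
\]
(Lipschitz test functions are obtained from $C^1$ ones by approximation.) We apply this in $\Omega_n(\ell(t))$. Since $\dot\ell$ is constant, the inequality reads $E_n\le E_n^0-\dot\ell J_n$.

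Let $E^*=\max\{E_n^0,\operatorname{ess\,sup}E_n\}$. In the following estimates the constants do not depend on $E^*$. By \eqref{b2} and \eqref{w3}, $\int_0^h\cD\dd t\le C(1+E^*)$. Also $|\tS|^2\le C\vt(1+\vt)\sigma$, so $\int|\tS|\le C(1+E^*)^{1/2}\cD^{1/2}$. Then \eqref{J} gives $|J_n|\le C\sqrt{E^*}+C\sqrt h(1+E^*)$ for $h\le1$. For small $h_0$ we conclude that $E^*+|J_n|\le C$. Lemma~\ref{comp} allows us to let $n\to\infty$.
\end{proof}

\subsection{Time stepping. Proof of Theorem \ref{T1}}

Fix $T>0$ and a small $h>0$, and put $t_0=0$. In this subsection constants may depend on $M$ and $T$, but not on $h$. Suppose that we have a time $t_k$, a position $q(t_k)$, a velocity $v_k$, and data for both gases with energies $E_i^k$. We let $\dot q=v_k$ on $(t_k,t_k+h)$ and apply Lemma~\ref{step} to both gases. The defects
\[
D_i(t)=E_i^k-\dot\ell_i\big(J_i(t)-J_i(t_k)\big)-E_i(t)
\]
are nonnegative. Put $g_k(t)=D_1(t)+D_2(t)+t-t_k$ and choose $t_{k+1}\in(t_k,t_k+h)$ with
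\begin{equation}\label{s2}
g_k(t_{k+1})\ge\tfrac12\operatorname*{ess\,sup}_{(t_k,t_k+h)}g_k\ge h/2 .
\end{equation}
Such times form a set of positive measure. We may therefore also require that the states at $t_{k+1}$ are admissible data, and that $t_{k+1}$ is a Lebesgue point of $\vr,\vr\vu,\vr s$ as $L^1$-valued functions. We discard the flows after $t_{k+1}$ and define
\[
Mv_{k+1}=Mv_k+\big[J_1-J_2\big]_{t_k}^{t_{k+1}} .
\]

In the new data we keep $\vr_i$ and $\vu_i$. We replace $\vt_i$ by $\max\{\vt_i,\theta_i\}$, where the constant $\theta_i\ge0$ is chosen so that the energy increases by exactly $D_i(t_{k+1})$. By \eqref{s1} the new energy is bounded, hence $\theta_i\le C$. The function $\vr s$ does not decrease at any point. By Gibbs' relation its integral increases by at least $cD_i(t_{k+1})$. Therefore the pieces join to flows in the sense of Definition~\ref{flow}.

The total energies $\cE_k=\frac12Mv_k^2+E_1^k+E_2^k$ satisfy
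\[
\cE_{k+1}-\cE_k=\tfrac12M(v_{k+1}^2-v_k^2)-Mv_k(v_{k+1}-v_k)=\frac1{2M}\Big(\big[J_1-J_2\big]_{t_k}^{t_{k+1}}\Big)^2 .
\]
Assume that $t_n\le T$ and $\cE_k\le\cE_0+1$ for $k\le n$. Then $|v_k|\le C$, $\ell_i(t_k)\ge c$, and the entropies are at least $S_i^0$. For small $h$, Lemma~\ref{step} applies with one $\Lambda$ to all steps up to $t_{n+1}$. Proposition~\ref{var}, applied to the joined flows, gives
\[
\cE_{n+1}\le\cE_0+C\sum_{i=1}^2[J_i]_{9/5}^{9/5}\max_k|J_i(t_{k+1})-J_i(t_k)|^{1/5}\le\cE_0+Ch^{1/60}.
\]
For small $h$ this closes the induction.

The entropies are bounded, so the sum of the returned defects is bounded. Thus $\sum_kg_k(t_{k+1})\le C$. By \eqref{s2}, the time $T$ is reached after finitely many steps, and $\int_0^T(D_1+D_2)\dd t\le2h\sum_kg_k(t_{k+1})\le Ch$. The resulting approximation satisfies
\[
|M\dot q_h-Mv_0-J_{1,h}+J_{2,h}|\le Ch^{1/12},\qquad E_{i,h}(t)+D_{i,h}(t)=E_i^0-\int_0^t\dot\ell_{i,h}\dd J_{i,h}.
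\]

By \eqref{v0}, $J_{i,h}$ and hence $\dot q_h$ converge uniformly to continuous functions along a sequence $h\to0$. Lemma~\ref{comp} gives limit flows, and \eqref{newton} follows. The $\frac95$-variations of $J_{i,h}$ are bounded. So is that of $\dot q_h$, which samples $v_0+(J_{1,h}-J_{2,h})/M$ at the times $t_k$. By interpolation these functions converge in $\alpha$-variation for every $\alpha>\frac95$. Now \eqref{young} shows that the work integrals converge, which gives \eqref{first}. A diagonal argument in $T$ yields a solution on $(0,\infty)$. The last assertion of the theorem follows from \eqref{total} and \eqref{b1}.\qed

\section{Singular limits}\label{limits}

We fix a variational solution and assume \eqref{rot}. By \eqref{total}, Section~\ref{bounds} applies with $\bar E=\cE_0$. From now on $\cD,\cA,\cR,\lambda$ denote the sums over the two gases, and $\bS(t)$ is the pair of their actual entropies. The point $(q,\bS)$ stays in a compact set independent of $M$. Put
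\[
F=\bar p_1-\bar p_2=-\partial_q\Phi(q,\bS),\qquad\Pi=M\dot q+I_1-I_2 .
\]
By \eqref{newton} and Lemmas~\ref{L1} and \ref{L3}, $\Pi$ is absolutely continuous and
\begin{equation}\label{l1}
|\dot\Pi-F+\lambda\dot q|\le C\min\{\cA,\cA^{1/2}\},\qquad I_i^2\le C\cR\le C\cA,\qquad\dot q^2\le C\cA .
\end{equation}

\subsection{Passing with $t\to\infty$. Proof of Theorem \ref{T2}}

Consider the nonincreasing function
\[
Y=\cE_0-\Psi(\bS)=\tfrac12M\dot q^2+\cR+\big(\Phi(q,\bS)-\Psi(\bS)\big).
\]
Since $\partial_q^2\Phi>0$, the last bracket is comparable to $F^2$ and to $|q-q_*(\bS)|^2$. Since $\partial_{S_i}\Psi\ge c$, we get from \eqref{b3} and Lemma~\ref{L2} that
\begin{equation}\label{l2}
|\bS(t_2)-\bS(t_1)|+\int_{t_1}^{t_2}\cA\dd t\le CY(t_1)\quad\text{for }t_1<t_2 .
\end{equation}
By \eqref{l1}, $F^2\le2F\dot\Pi+C\cA$. We integrate by parts, using
\[
|\mathrm dF|\le C(|\dot q|\dd t+\mathrm dS_1+\mathrm dS_2),\qquad\Pi^2\le C(1+M)Y,\qquad|\Pi\dot q|\le C(1+M)\cA .
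\]
As $Y\le C$, this gives $\int_{t_1}^{t_2}F^2\dd t\le C(1+M)Y(t_1)$. Moreover, $Y\le C((1+M)\cA+F^2)$. Hence
\[
G(t):=\int_t^\infty Y\dd t'\le t_*Y(t),\qquad t_*=C(1+M).
\]
Thus $t_*G'\le-G$, and $t_*Y(t+t_*)\le G(t)\le t_*Y(0)\exp(-t/t_*)$. We have proved
\begin{equation}\label{l3}
Y(t)\le C\exp\big(-ct/(1+M)\big).
\end{equation}
By \eqref{l2}, $\bS(t)$ has a limit $\bS^\infty$, and $|\bS(t)-\bS^\infty|\le CY(t)$. Since $Y\to0$, we have $\Psi(\bS^\infty)=\cE_0$. The formula for $Y$ and the lower bound in \eqref{e2} give the remaining estimates.\qed

\subsection{Heavy piston. The initial layer}

Let $M\ge1$, $\ep=M^{-1/2}$ and $w=\ep\Pi$. Then $|w|\le C\sqrt Y$, $|\dot q|\le C\ep$, and
\begin{equation}\label{l4}
\dot q=\ep w-\ep^2(I_1-I_2),\qquad\dot w=\ep(F-\lambda\dot q)+O(\ep\cA).
\end{equation}
From \eqref{l2}, \eqref{l3} and the Cauchy--Schwarz inequality on the intervals $(kM,(k+1)M)$ we obtain
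\begin{equation}\label{l5}
\int_0^\infty\big(\cA+\ep\cA^{1/2}+\ep^2\sqrt Y\big)\dd t\le C .
\end{equation}
In particular there is a time $t_\ep\in(0,1/\ep)$ with $\cR(t_\ep)\le C\ep$.

We claim that
\begin{equation}\label{l6}
|\hat\bS(t)-\hat\bS^0|\le C\ep\quad\text{for }t\le1/\ep,\qquad|\bS(t_\ep)-\hat\bS^0|\le C\ep .
\end{equation}
By \eqref{l4}, for $t\le1/\ep$,
\[
\Big|\int_0^t\dot\ell_i\dd I_i\Big|\le\ep\Big|\big[wI_i\big]_0^t-\int_0^t\dot wI_i\dd t'\Big|+\ep^2\Big|\int_0^t(I_1-I_2)\dd I_i\Big|\le C\ep .
\]
Here we used \eqref{young} and Proposition~\ref{var} on intervals of unit length to bound the last integral by $C(1+t)$. Let $z_i=E_i-U_i(\ell_i,\hat S_i^0)$. By \eqref{first}, Lemma~\ref{L3} and the last estimate,
\[
z_i(t)=\int_0^t\dot\ell_i\big(\bar p_i(\ell_i,\hat S_i^0)-\bar p_i(\ell_i,S_i)\big)\dd t'+O(\ep)\quad\text{for }t\le1/\ep .
\]
We have $|S_i-\hat S_i^0|\le C(|z_i|+\cR)$ and $\int_0^\infty\cR\dd t\le C$. Hence $|z_i(t)|\le C\ep+C\ep\int_0^t|z_i|\dd t'$, and Gronwall's lemma gives $|z_i|\le C\ep$. Since $|\hat\bS-\bS|\le C\cR$ at all times, \eqref{l6} follows.

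\subsection{The effective equations}

By \eqref{b3} and Lemma~\ref{L3}, there are nonnegative measures $\nu_i$ such that
\begin{equation}\label{l7}
\mathrm dS_i=\Big(\frac{\lambda_i}{\Theta_i}\dot q^2-C\ep\cA\Big)\mathrm dt+\mathrm d\nu_i .
\end{equation}
They contain the jumps of $S_i$ and all entropy production in excess of \eqref{gruber}. To estimate them, consider
\begin{equation}\label{l8}
\mathcal H=\tfrac12w^2+\Phi(q,\bS)=\cE_0-\cR+O(\ep).
\end{equation}
We apply the chain rule for functions of bounded variation. In it $\mathrm dS_i$ is multiplied by $\Theta_i$, or by an intermediate value of $\Theta_i$ at a jump. By \eqref{l4} and \eqref{l7},
\[
\mathrm d\mathcal H\ge\Big((\ep w-\dot q)(F-\lambda\dot q)-C\ep\cA\Big)\mathrm dt+c\dd(\nu_1+\nu_2).
\]
We have $|\ep w-\dot q|\le C\ep^2\cA^{1/2}$. Integrating from $t_\ep$ to $t$ and using \eqref{l5} and \eqref{l8}, we conclude that
\begin{equation}\label{l9}
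(\nu_1+\nu_2)\big([t_\ep,\infty)\big)+\sup_{t\ge t_\ep}\cR(t)\le C\big(\cR(t_\ep)+\ep\big)\le C\ep .
\end{equation}

Introduce the vector fields
\[
X_0=w\,\partial_q+F\,\partial_w,\qquad X_1=-\lambda w\,\partial_w+f_1\partial_{S_1}+f_2\partial_{S_2},\qquad f_i=\frac{\lambda_i}{\Theta_i}w^2 .
\]
By \eqref{l4}, \eqref{l5}, \eqref{l7} and \eqref{l9}, the curve $\mathbf z=(q,w,\bS)$ satisfies
\begin{equation}\label{l10}
\mathrm d\mathbf z=(\ep X_0+\ep^2X_1)(\mathbf z)\dd t+\mathrm d\mathbf r,\qquad\int_{[t_\ep,\infty)}|\mathrm d\mathbf r|\le C\ep .
\end{equation}
Without the remainder $\mathbf r$ this is exactly Gruber's system \eqref{gruber}.

\subsection{Averaging. Proof of Theorem \ref{T3}}

Define $\xi$ by $\frac12\xi^2=\Phi(q,\bS)-\Psi(\bS)$, with the sign of $q-q_*(\bS)$. As $\partial_q^2\Phi>0$, this is a smooth change of variable $q=Q(\xi,\bS)$ with $Q_\xi>0$. In polar coordinates $(\xi,w)=\sqrt{2\cY}(\cos\phi,\sin\phi)$ we have $X_0=-Q_\xi^{-1}\partial_\phi$. The time average of $f_i$ along an orbit of $X_0$ is
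\[
\bar f_i=\frac{\int_0^{2\pi}f_iQ_\xi\dd\phi}{\int_0^{2\pi}Q_\xi\dd\phi}=\cY A_i(\cY,\bS),\qquad A_i=\frac{\int_0^{2\pi}2\sin^2\phi\,\frac{\lambda_i}{\Theta_i}\,Q_\xi\dd\phi}{\int_0^{2\pi}Q_\xi\dd\phi}>0 .
\]
Being a quotient of rotational averages of smooth functions, $\bar f_i$ is smooth in $(\xi,w,\bS)$, including at $\xi=w=0$. The function $A_i$ is smooth and even in $\sqrt{2\cY}$, so it is locally Lipschitz in $(\cY,\bS)$ up to $\cY=0$.

Let $R_\alpha$ be the rotation of the $(\xi,w)$ plane by the angle $\alpha$. The smooth function
\[
g_i=-\frac1{2\pi}\int_0^{2\pi}\alpha\,\big[Q_\xi(f_i-\bar f_i)\big]\circ R_\alpha\dd\alpha
\]
solves $X_0g_i=f_i-\bar f_i$. Since $|X_1g_i|\le C|w|\le C\sqrt Y$, the chain rule for $g_i(\mathbf z)$ together with \eqref{l5} and \eqref{l10} gives $|\ep\int_{t_\ep}^tX_0g_i\dd t'|\le C$ for all $t\ge t_\ep$. With \eqref{l6} and \eqref{l10} this yields
\begin{equation}\label{l11}
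S_i(t)=\hat S_i^0+\ep^2\int_{t_\ep}^t\cY A_i(\cY,\bS)\dd t'+O(\ep)\quad\text{uniformly in }t\ge t_\ep .
\end{equation}
Along the solution, $0\le\cY\le CY$. By \eqref{l8} and \eqref{l9}, $\cY=\cE_0-\Psi(\bS)+O(\ep)$ for $t\ge t_\ep$.

On the compact set $\{S_i\ge S_i^0,\ \Psi(\bS)\le\cE_0\}$ put $B_i(\bS)=A_i(\cE_0-\Psi(\bS),\bS)$. Extend $\mathbf B=(B_1,B_2)$ to a Lipschitz field on $\mathbb R^2$ with components in $[c,C]$. System \eqref{av} is $\bar\bS'=(\cE_0-\Psi(\bar\bS))^+\mathbf B(\bar\bS)$, and its right-hand side is locally Lipschitz. Define
\[
\boldsymbol\Gamma'(\zeta)=\mathbf B(\boldsymbol\Gamma(\zeta)),\quad\boldsymbol\Gamma(0)=\hat\bS^0,\qquad N(\zeta)=\cE_0-\Psi(\boldsymbol\Gamma(\zeta)).
\]
Then $N(0)\ge0$, $N'\le-c$ on bounded intervals, and $N$ has a unique zero $\zeta_*\in[0,C]$. The solution of \eqref{av} is $\bar\bS=\boldsymbol\Gamma(\bar\zeta)$, where $\bar\zeta'=N(\bar\zeta)$ and $\bar\zeta(0)=0$. It converges to $\bS^*=\boldsymbol\Gamma(\zeta_*)$.

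For the variational solution we use $\zeta(t)=\ep^2\int_{t_\ep}^t\cY\dd t'$ as a clock. By \eqref{l5} it is bounded on the whole half-line, independently of $\ep$. Thus \eqref{l11} becomes $\bS(t)=\hat\bS^0+\int_{t_\ep}^t\mathbf B(\bS)\dd\zeta+O(\ep)$. Gronwall's lemma for the finite measure $\mathrm d\zeta$ gives
\[
|\bS(t)-\boldsymbol\Gamma(\zeta(t))|\le C\ep\quad\text{for all }t\ge t_\ep .
\]
In the variable $\tau=t/M$ we therefore have $\mathrm d\zeta/\mathrm d\tau=\cY=N(\zeta)+O(\ep)$, and so
\[
\frac{\mathrm d}{\mathrm d\tau}|\zeta-\bar\zeta|\le-c|\zeta-\bar\zeta|+C\ep .
\]
At $\tau=t_\ep/M\le\ep$ we have $|\zeta-\bar\zeta|\le C\ep$. The same bound follows for all later times. Hence $|\bS(t)-\bar\bS(t/M)|\le C\ep$ for $t\ge t_\ep$, and by \eqref{l9} we may replace $\bS$ by $\hat\bS$. For $t\le t_\ep$ the estimate follows from \eqref{l6}. Letting $t\to\infty$ completes the proof.\qed

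\begin{proof}[Proof of Corollary \ref{cor}]
The first two assertions are visible in \eqref{av}, where a common factor only rescales $\tau$. The factor $\beta$ replaces $\mathbf B$ by $(\beta B_1,B_2)$. The curve $\boldsymbol\Gamma$ crosses $\{\Psi=\cE_0\}$ transversally, so $\bS^*$ is continuous in $\beta$. Also
\[
c\beta\le\frac{S_1^*-\hat S_1^0}{S_2^*-\hat S_2^0}\le C\beta .
\]
Hence $\bS^*$ tends to the two end points of the arc as $\beta\to0$ and $\beta\to\infty$. The arc is the graph of a decreasing function, so it is covered. Equal temperatures mean that $\nabla\Psi$ is a positive multiple of $(1,1)$. By strict convexity, this happens at no more than one point of a level set.
\end{proof}

\section{Discussion}

\begin{itemize}
\item The relaxation time in Theorem~\ref{T2} has the right order for large $M$. If $\Psi(\hat\bS^0)<\cE_0$, then $\bar\bS(\tau)\ne\bS^*$ for every finite $\tau$, and Theorem~\ref{T3} shows that the system is still away from its final state at $t=\tau M$. We do not claim that the exponent $\frac12$ in Theorem~\ref{T3} is optimal.
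\item Apart from their sum \eqref{total}, the balances \eqref{first} enter Section~\ref{limits} only through \eqref{l6}. They ensure that the initial disordered motion of each gas becomes heat of that same gas. With a balance of the total energy alone, the proof would determine the final state only for gases which start near equilibrium.
\item Some slip is necessary in this problem. If the gas adhered both to the wall and to the moving piston, the boundary velocity would jump across the edge and could not be the trace of a $W^{1,2}$ function.
\item We use the cold pressure $\vr^{5/3}$ and the radiation pressure, as do \cite{FN,KMNW}. The exact law $p=\vr\vt$ is not covered. Neither are gases with nonzero angular momentum in a circular cylinder, whose equilibria rotate.
\item The model has no thermal fluctuations. In particle models these are expected to conduct heat through the piston and to equalize the temperatures on a much longer time scale, see \cite{Lieb,GPL}. Our results concern the mechanical stage which precedes this.
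\end{itemize}

\end{document}
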